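# A short proof of Krasikov's bound on the largest zero of an orthogonal polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasikov used higher order Turán inequalities to prove a second-order upper bound on the largest zero of orthogonal polynomials whose recurrence coefficients grow like powers. We derive a stronger bound from the recurrence at a single index, the mean value theorem and the AM–GM inequality. The constant in the second-order term improves by a factor of three, and his upper restriction on the size of the diagonal coefficients disappears. In a separate section we find the exact constant, which confirms his conjecture on the order of that term.

## 1. Known results and what is new

Let $a_0=0$, let $a_n>0$ for $n\ge1$, and let $b_n$ be real. Define polynomials by $p_{-1}=0$, $p_0=1$ and

$$
(x-b_n)\,p_n(x)=a_{n+1}\,p_{n+1}(x)+a_n\,p_{n-1}(x),\qquad n\ge0. \tag{1}
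$$

Let $x_k$ be the largest zero of $p_k$. The more general normalization in [6] multiplies $p_k$ by a positive constant $c_1\cdots c_k$, so it gives the same zeros.

Fix $r>0$, $0\le s<r+1$ and a real number $\gamma$, and put

$$
\rho=\tfrac23\min\{1,\,r-s+1\},\qquad
\Delta=\begin{cases}2r,& s<r,\\ (2+\gamma)r,& s=r,\\ \gamma s,& s>r.\end{cases}
$$

Our hypothesis throughout is

$$
a_n=n^r+o(n^{r-\rho}),\qquad b_n=\gamma n^s+o(n^{r-\rho}),\qquad \Delta>0. \tag{H}
$$

### Previous work

For $b_n\equiv0$, Máté, Nevai and Totik [7] found the exact second-order term of $x_k$ by comparison with the Hermite polynomials. Ismail and Li [4] developed general bounds based on chain sequences. Sharp results are known for particular nonsymmetric families; see, for example, [1, 2]. For the general three-parameter class, the best bound I know of is the main theorem of Krasikov's paper.

**Theorem K** ([6, Theorem 2]). *Assume (H) and $r\ge1$. With $m=\big((3/2)^{1/r}-1\big)^{-1}-2$, assume also that*

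$$
\gamma\le\frac{(m+2)^{r-s+1}}{2s}\ \text{ if } 0<s<1,\qquad
\gamma\le\frac{(m+3)^{r-s+1}}{3s}\ \text{ if } 1\le s<r+1 .
$$

*Then for every fixed $\delta$ with $0\le\delta<\Delta$,*

$$
x_k\le \gamma k^s+k^r\big(2-2^{-4/3}\delta^{2/3}k^{-\rho}\big)+o(k^{r-\rho}).
$$

In [6] the condition is written as $\delta<\Delta$, with $\delta$ tacitly nonnegative. The requirement $\Delta>0$ in (H) says only that an admissible $\delta$ exists.

I know of no proof of Theorem K other than the original one. That proof establishes the inequality $3p_k^2-4p_{k-1}p_{k+1}+p_{k-2}p_{k+2}\ge0$ under technical conditions and verifies those conditions for model sequences. It then analyses a polynomial of degree six, whose discriminant is found by computer algebra, and finishes with a perturbation argument.

### New results

**Theorem 1.** *Assume (H), and let $C=3\cdot2^{-4/3}\Delta^{2/3}$. Then*

$$
x_k\le\gamma k^s+2k^r-C\,k^{r-\rho}+o(k^{r-\rho}).
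$$

Since $C>2^{-4/3}\delta^{2/3}$ whenever $0\le\delta<\Delta$, Theorem 1 contains Theorem K in its whole range. It needs neither $r\ge1$ nor the upper bounds on $\gamma$.

The main contribution of this note is the proof of Theorem 1. It is given in full in Section 2 and uses no cited result.

Section 3 is a complement and is not needed for Theorem K. Krasikov conjectured in [6] that $k^{r-\rho}$ is the true order of the second term. We prove this and find the constant.

**Theorem 2.** *Assume (H), and let $-\omega=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. Then*

$$
x_k=\gamma k^s+2k^r-\omega\,\Delta^{2/3}k^{r-\rho}+o(k^{r-\rho}).
$$

### Sources of the ideas

Step 1 below is the classical Gershgorin argument with weights, a close relative of the chain sequence method of [4]. The square-root weight is the one behind the discrete Hardy inequality; see Keller, Pinchover and Pogorzelski [5]. Here it is applied to the distance $k-n$ from the index where the recurrence is cut off.

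The Airy scaling used in Section 3 is well known for tridiagonal matrices. Ramírez, Rider and Virág [8] prove a general limit theorem of this kind. I have not seen Theorem 2 stated under (H), but I claim no novelty for that scaling.

## 2. Proof of Theorem 1

Put

$$
q=\max\{r,s\},\qquad f(t)=\gamma t^s+2t^r,\qquad A_n=\max\{a_n,a_{n+1}\}.
$$

The definitions of $\Delta$ and $\rho$ give, as $t\to\infty$,

$$
f(t)\sim\frac{\Delta}{q}\,t^q,\qquad f'(t)\sim\Delta t^{q-1},\qquad r-\rho=\frac{r+2(q-1)}3<q. \tag{2}
$$

Since $(n+1)^r-n^r=O(n^{r-1})$ and $0<\rho<1$, hypothesis (H) gives

$$
A_n\sim n^r,\qquad b_n+2A_n=f(n)+o(n^{r-\rho}). \tag{3}
$$

**Step 1: use the recurrence at one index.** Let

$$
M=\max_{0\le n<k}\frac{|p_n(x_k)|}{\sqrt{k-n}} .
$$

Let $i=i(k)$ be an index attaining the maximum, and put $j=k-i\ge1$. We have $M>0$ because $p_0=1$. The bound $|p_n(x_k)|\le M\sqrt{k-n}$ also holds for $n=-1$ and $n=k$, where its left side is zero. Taking absolute values in (1) at $n=i$, $x=x_k$, and dividing by $M\sqrt j$, we get

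$$
|x_k-b_i|\le A_i\left(\sqrt{1-1/j}+\sqrt{1+1/j}\right).
$$

For $0\le u\le1$,

$$
\big(\sqrt{1-u}+\sqrt{1+u}\,\big)^2=2+2\sqrt{1-u^2}\le4-u^2\le\big(2-u^2/4\big)^2 .
$$

Hence

$$
x_k\le b_i+2A_i-\frac{A_i}{4j^2}. \tag{4}
$$

**Step 2: we may assume $i\sim k$.** There is nothing to prove for those $k$ with $x_k\le f(k)-Ck^{r-\rho}$, so let $k\to\infty$ through the remaining values. For these, (4) and (2) give

$$
b_i+2A_i\ge x_k\ge(1+o(1))\,\frac{\Delta}{q}\,k^q .
$$

This forces $i\to\infty$. By (2) and (3), the left side is then asymptotic to $(\Delta/q)\,i^q$. Since $i<k$, it follows that $i\sim k$.

**Step 3: apply AM–GM.** As $i\sim k$, we have $A_i\sim k^r$, and the mean value theorem with (2) gives $f(k)-f(i)\sim\Delta k^{q-1}j$. So (3) and (4) yield

$$
f(k)-x_k\ge(1+o(1))\left(\Delta k^{q-1}j+\frac{k^r}{4j^2}\right)+o(k^{r-\rho}).
$$

Whatever the value of $j$, the expression in large parentheses equals

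$$
\frac{\Delta k^{q-1}j}{2}+\frac{\Delta k^{q-1}j}{2}+\frac{k^r}{4j^2}
\ \ge\ 3\left(\frac{\Delta^2k^{\,r+2(q-1)}}{16}\right)^{1/3}=C\,k^{r-\rho}.
$$

This proves Theorem 1, and with it Theorem K. $\qquad\blacksquare$

## 3. Complement: proof of Theorem 2

We use the following standard facts [3, §§9.2, 9.7, 9.9]. The Airy function satisfies $\mathrm{Ai}''(t)=t\,\mathrm{Ai}(t)$ and is positive on $(-\omega,\infty)$. Both $\mathrm{Ai}$ and $\mathrm{Ai}'$ decay exponentially at $+\infty$. By the differential equation, so do the higher derivatives.

Keep the notation of Section 2, and put

$$
h=\Delta^{1/3}k^{-\rho/2},\qquad E=k^rh^2=\Delta^{2/3}k^{r-\rho},\qquad D_k=\frac{f(k)-x_k}{E}.
$$

Then $h\to0$, $kh\to\infty$ and $Eh=\Delta k^{q-1}$. We must show that $D_k\to\omega$.

### The inequality $\liminf D_k\ge\omega$

We repeat Section 2 with a different weight. Fix $0<\beta<\omega$ and $0<\varepsilon<1$, and let $\mu>0$ be the minimum of $\mathrm{Ai}$ on $[-\beta,0]$. For $t\ge0$ put

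$$
\varphi(t)=\mathrm{Ai}(t-\beta)+\varepsilon\mu,\qquad V(t)=\frac{\varphi''(t)}{\varphi(t)}.
$$

We have $\varphi\ge\varepsilon\mu$, and $\varphi''$ and $\varphi'''$ are bounded. Therefore $V$ is bounded, and Taylor's formula gives

$$
\frac{\varphi(t-h)+\varphi(t+h)}{\varphi(t)}=2+h^2V(t)+O(h^3)\qquad\text{uniformly for }t\ge h. \tag{5}
$$

The Airy equation gives

$$
t-V(t)=\beta-\frac{(\beta-t)\,\varepsilon\mu}{\varphi(t)}\ge(1-\varepsilon)\beta\qquad(t\ge0). \tag{6}
$$

The inequality is clear for $t\ge\beta$, and for $t\le\beta$ it follows from $\varphi(t)\ge\mu$.

Carry out Step 1 with $\varphi(h(k-n))$ in place of $\sqrt{k-n}$. By (5), we obtain an index $i=k-j$ with $0\le i<k$ such that, for $t=hj$,

$$
x_k\le b_i+2A_i+A_ih^2\big(V(t)+O(h)\big). \tag{7}
$$

We need only consider those $k$ with $D_k\le\omega$. Since $\max_{n<k}A_n=O(k^r)$, the last term of (7) is $O(E)=o(k^q)$. So the argument of Step 2 again gives $i\sim k$. As in Step 3, we then have $A_ih^2\sim E$ and $f(k)-f(i)\sim Et$. Thus (3) and (7) give

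$$
D_k\ge(1+o(1))\,t-V(t)+o(1).
$$

Because $D_k\le\omega$ and $V$ is bounded, $t$ stays bounded. Hence (6) gives $D_k\ge(1-\varepsilon)\beta+o(1)$. Letting $\varepsilon\to0$ and $\beta\to\omega$ proves that $\liminf D_k\ge\omega$.

### The inequality $\limsup D_k\le\omega$

By (1), $x_k$ is the largest eigenvalue of the symmetric tridiagonal matrix with diagonal entries $b_0,\dots,b_{k-1}$ and off-diagonal entries $a_1,\dots,a_{k-1}$. For real $v_0,\dots,v_{k-1}$, with $v_k=0$, Rayleigh's principle therefore gives

$$
x_k\sum_{n=0}^{k-1}v_n^2\ \ge\ \sum_{n=0}^{k-1}\Big[(b_n+a_n+a_{n+1})\,v_n^2-a_{n+1}(v_n-v_{n+1})^2\Big]. \tag{8}
$$

Fix a nonzero real function $\psi\in C^1[0,\infty)$ with bounded support and $\psi(0)=0$. Take $v_{k-j}=\psi(hj)$ for $0\le j\le k$. Only indices $n=k-j$ with $j=O(1/h)=o(k)$ contribute to (8). Uniformly for these indices, (H), (2) and the mean value theorem give

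$$
a_{n+1}=(1+o(1))\,\frac{E}{h^2},\qquad
b_n+a_n+a_{n+1}=f(n)+o(E)=f(k)-E\,hj+o(E).
$$

Substituting into (8), we obtain

$$
D_k\sum_{j\ge1}\psi(hj)^2\le\sum_{j\ge1}\left[(hj+o(1))\,\psi(hj)^2+(1+o(1))\left(\frac{\psi(hj)-\psi(hj-h)}{h}\right)^2\right].
$$

Each difference quotient is a value of $\psi'$ on $[hj-h,hj]$. Multiplying by $h$ and passing to the limit in the Riemann sums gives

$$
\limsup_{k\to\infty}D_k\le R(\psi):=\frac{\int_0^\infty\big(\psi'(t)^2+t\,\psi(t)^2\big)\,dt}{\int_0^\infty\psi(t)^2\,dt}.
$$

The function $\psi_0(t)=\mathrm{Ai}(t-\omega)$ satisfies $\psi_0(0)=0$ and $\psi_0''=(t-\omega)\psi_0$. Integration by parts therefore gives $R(\psi_0)=\omega$.

Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and take $\psi(t)=\psi_0(t)\chi(t/N)$. By the decay of $\mathrm{Ai}$ and $\mathrm{Ai}'$, we have $R(\psi)\to\omega$ as $N\to\infty$. Hence $\limsup D_k\le\omega$, which completes the proof of Theorem 2. $\qquad\blacksquare$
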